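\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Complex phase-isometries and stability]{Phase-isometries between complex normed spaces and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be normed spaces, both real or both complex, and put $d(x,y)=\min_{|\alpha|=1}\|x-\alpha y\|$. A surjective mapping $f\colon X\to Y$ preserves $d$ if and only if it is phase equivalent to a surjective linear or conjugate-linear isometry. Thus Wigner's theorem holds in every complex normed space. The result is stable in all Banach spaces: if $f$ is almost surjective, fixes the origin and changes $d$ by at most $\eps$, then $d(f(x),Ux)\leq6\eps$ for some such isometry $U$ and all $x$.
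\end{abstract}

\maketitle

\section{Introduction}

Wigner's theorem describes the mappings between real or complex inner product spaces that preserve the modulus of the inner product. They are given by
\begin{equation}\label{phase}
f(x)=\sigma(x)Ux,
\end{equation}
where $U$ is a linear or conjugate-linear isometry and $\sigma$ takes values in the group $\T$ of scalars of modulus one. Such an $f$ is said to be phase equivalent to $U$.

A mapping $f\colon X\to Y$ between normed spaces is called a \emph{phase-isometry} if
\begin{equation}\label{sets}
\{\|f(x)+\alpha f(y)\|:\alpha\in\T\}=\{\|x+\alpha y\|:\alpha\in\T\},\quad x,y\in X.
\end{equation}
Write $d(x,y)$ and $d^+(x,y)$ for the least and the greatest element of the set on the right. Then $f$ is called a \emph{min-phase-isometry} if merely
\begin{equation}\label{min}
d(f(x),f(y))=d(x,y),\quad x,y\in X.
\end{equation}
Clearly \eqref{phase} implies \eqref{sets}, and \eqref{sets} implies \eqref{min}. Maksa and P\'ales \cite{MP} asked when \eqref{sets} implies \eqref{phase} in real normed spaces. Ili\v{s}evi\'c, Omladi\v{c} and Turn\v{s}ek \cite[Theorem 4.2]{IOT} showed that it does whenever $f$ is surjective.

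Later work has gone in several directions. Real min-phase-isometries are treated in \cite{HT,TZ}. For complex scalars, which are the setting of Wigner's original theorem, Huang, Liu and Wang \cite{HLW} proved that \eqref{sets} implies \eqref{phase} if $f$ is surjective and $X$ is smooth. There are also analogues for real spaces of the stability theorem for isometries \cite{Gevirtz,OS}; see \cite{DQSZ,Turnsek}. The closest to our work is due to Wang \cite{Wang}, who assumes $f(0)=0$, a weak form of surjectivity, and
\begin{equation}\label{both}
|d(f(x),f(y))-d(x,y)|+|d^+(f(x),f(y))-d^+(x,y)|\leq\eps,\quad x,y\in X.
\end{equation}
The conclusion there is $d(f(x),Ux)\leq\eps$, provided that $Y$ is real, uniformly convex and uniformly smooth. For $L^p$, $1<p<\infty$, the sharp constant is shown to be $2^{-\min\{1/p,1-1/p\}}$, while stability in $L^1$ and $L^\infty$ is left open.

Here we remove the geometric assumptions over both fields. We prove that a surjective solution of \eqref{min} always has the form \eqref{phase} (Theorem \ref{exact}). In the language of \cite{HLW}, every complex normed space has the Wigner property. We then prove that in arbitrary Banach spaces the condition
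\begin{equation}\label{approx}
|d(f(x),f(y))-d(x,y)|\leq\eps,\quad x,y\in X,
\end{equation}
gives $d(f(x),Ux)\leq6\eps$ for almost surjective $f$ with $f(0)=0$ (Theorem \ref{stable}). For real surjective solutions of \eqref{both} the bound improves to $\frac32\eps$ (Theorem \ref{real}), and the bound $\eps$ turns out to be false in general. We do not determine the best constants: they lie in $[2,6]$ and $[\frac54,\frac32]$, respectively. No novelty is claimed for the real case of Theorem \ref{exact}. Equation \eqref{min} in complex spaces is also the subject of the recent paper \cite{Hc}. Its text was not available to us, so an overlap with Theorem \ref{exact} is possible.

Some form of surjectivity is needed. The following is a complex version of an example from \cite{IOT}. The mapping $re^{it}\mapsto e^{it}(r,\sin r)$ from $\mathbb C$ to $\ell_\infty^2$ is an isometry commuting with $\T$, so it satisfies \eqref{sets}, but its range is not contained in a complex line.

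\section{Preliminaries}

Throughout, $X$ and $Y$ are nonzero normed spaces over the same field, $\mathbb R$ or $\mathbb C$. In the real case conjugate-linear means linear. The function $d$ is a pseudometric, $d(x,y)=0$ exactly when $x\in\T y$, and $d(x,0)=\|x\|$. Moreover, $d(x,y)\geq|\varphi(x)|-|\varphi(y)|$ for every $\varphi$ in the dual unit ball $B_{X^*}$. We put
$$J(x)=\{\varphi\in B_{X^*}:\varphi(x)=\|x\|\}$$
and denote by $E(X)$ the weak$^*$ closure of the set of extreme points of $B_{X^*}$.

The idea of recovering a functional from distances to remote points goes back to Figiel \cite{Figiel}. For its use in the present context see \cite{TH,Wang}. The next lemma allows us to apply it without smooth points.

\begin{lemma}\label{far}
\begin{itemize}
\item[(i)] For every $x\in X$ the extreme points of $J(x)$ belong to $E(X)$. In particular, $J(x)\cap E(X)\neq\emptyset$.
\item[(ii)] Let $\varphi\in E(X)$, let $A\subseteq X$ be finite and let $\eta>0$. There is a unit vector $v$ with the following property. If $z_n/n\to v$, then for all large $n$, all $a\in A$ and all $\alpha\in\T$,
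$$\big|\|z_n+\alpha a\|-\|z_n\|-\re\varphi(\alpha a)\big|\leq\eta,$$
and consequently $\big|\|z_n\|-d(z_n,a)-|\varphi(a)|\big|\leq\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): The set $J(x)$ is a nonempty weak$^*$ compact face of $B_{X^*}$, so the Krein--Milman theorem applies.

(ii): The set $W=\{\chi\in B_{X^*}:|\chi(a)-\varphi(a)|<\eta\text{ for all }a\in A\}$ contains an extreme point of $B_{X^*}$. By Milman's theorem, this point is not in the weak$^*$ closed convex hull of the compact set $B_{X^*}\setminus W$. Separation gives a unit vector $v$ and $c<1$ such that $\re\chi(v)\leq c$ for all $\chi\in B_{X^*}\setminus W$.

If $\chi\in J(w)$, then $\re\chi(v)\geq1-2\|w-v\|$. Hence $J(w)\subseteq W$ for all $w$ near $v$. For large $n$, therefore, any $\chi\in J(z_n)$ and $\chi'\in J(z_n+\alpha a)$ lie in $W$. It remains to note that
$$\re\chi(\alpha a)\leq\|z_n+\alpha a\|-\|z_n\|\leq\re\chi'(\alpha a).$$
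The last assertion follows on minimizing over $\alpha$.
\end{proof}

For $x\neq0$ define a real seminorm by $\|u\|_x=\min_{t\in\mathbb R}\|u-itx\|$ in the complex case, and by $\|u\|_x=\|u\|$ in the real case. It describes $d$ near $x$.

\begin{lemma}\label{local}
If $x\neq0$ and $\|u\|,\|u'\|\leq r$, then
$$\big|d(x+u,x+u')-\|u-u'\|_x\big|\leq32r^2/\|x\|.$$
\end{lemma}

\begin{proof}
By scaling, let $\|x\|=1$. Both quantities lie in $[0,2r]$. In the real case they are equal if $r\leq\frac12$, and this suffices. In the complex case,
$$\big|\|x+u-e^{it}(x+u')\|-\|u-u'-itx\|\big|\leq\tfrac12t^2+|t|r,\quad t\in\mathbb R.$$
If $t\in[-\pi,\pi]$ minimizes the first norm, then $|1-e^{it}|\leq4r$, so $|t|\leq7r$. If $t$ minimizes the second, then $|t|\leq4r$. The estimate follows.
\end{proof}

A \emph{correspondence} between sets $K$ and $K'$ is a subset of $K\times K'$ that projects onto both factors. If the sets carry pseudometrics, we say that it has \emph{distortion} at most $\delta$ when, for any two of its elements $(u,w)$ and $(u',w')$, the distance from $u$ to $u'$ differs from the distance from $w$ to $w'$ by at most $\delta$. The next lemma is a quantitative form of the reflection argument in V\"ais\"al\"a's proof \cite{Vaisala} of the Mazur--Ulam theorem; compare also \cite{Gevirtz}.

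\begin{lemma}\label{center}
Let $K=-K$ and $K'=-K'$ be subsets of real seminormed spaces, both containing $0$ and contained in the ball of radius $r$ about $0$. Let $R$ be a correspondence between them of distortion at most $\delta$. If $(0,b)\in R$, then
$$\|b\|\leq\tfrac12n\delta+2^{-n}r,\quad n=0,1,2,\ldots.$$
\end{lemma}

\begin{proof}
We use induction on $n$, for all $K$, $K'$, $R$ and $\delta$ at once. The case $n=0$ is clear. The set
$$S=\{(u,u'):(u,w)\in R\text{ and }(u',-w)\in R\text{ for some }w\in K'\}$$
is a correspondence between $K$ and $K$ of distortion at most $2\delta$. Choose $c$ with $(c,-b)\in R$. Then $(0,c)\in S$, so the assertion for $n$ gives $\|c\|\leq n\delta+2^{-n}r$. Since $2\|b\|\leq\|c\|+\delta$, the assertion for $n+1$ follows.
\end{proof}

\section{Working out the details}

By an \emph{$\eps$-correspondence} we mean a correspondence $\Gamma$ between $(X,d)$ and $(Y,d)$ of distortion at most $\eps$ which contains $(0,0)$ and is invariant under $(x,y)\mapsto(\alpha x,\beta y)$, $\alpha,\beta\in\T$. This notion is symmetric in $X$ and $Y$. Given $\Gamma$ and $\eps$, let $\Pi$ be the set of all $(\varphi,\psi)\in B_{X^*}\times B_{Y^*}$ such that
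$$\big||\varphi(x)|-|\psi(y)|\big|\leq2\eps\quad\text{for all }(x,y)\in\Gamma.$$

\begin{lemma}\label{pairs}
For every $x_0\in X$ there is $(\varphi,\psi)\in\Pi$ with $\varphi\in J(x_0)$. For every $y_0\in Y$ there is $(\varphi,\psi)\in\Pi$ with $\psi\in J(y_0)$.
\end{lemma}

\begin{proof}
Let $\varphi\in E(X)$, let $\Gamma_0\subseteq\Gamma$ be finite and let $\eta>0$. By Lemma \ref{far} there is $z\in X$ such that $\|z\|-d(z,x)\geq|\varphi(x)|-\eta$ for all $(x,y)\in\Gamma_0$. Choose $(z,z')\in\Gamma$ and $\psi\in J(z')\cap E(Y)$. For $(x,y)\in\Gamma_0$ we get
$$|\psi(y)|\geq\|z'\|-d(z',y)\geq\|z\|-d(z,x)-2\eps\geq|\varphi(x)|-2\eps-\eta.$$
Since $E(Y)$ is weak$^*$ compact, some $\psi\in E(Y)$ satisfies $|\psi(y)|\geq|\varphi(x)|-2\eps$ on all of $\Gamma$. By symmetry, some $\chi\in E(X)$ satisfies $|\chi(x)|\geq|\psi(y)|-2\eps$ on $\Gamma$.

Thus $|\chi|\geq|\varphi|-4\eps$ on $X$, and $|\chi|\geq|\varphi|$ by homogeneity. Hence $\varphi=\lambda\chi$ with $|\lambda|\leq1$. If $\|\varphi\|=1$, then $|\lambda|=1$, and so $(\varphi,\psi)\in\Pi$. For $x_0\neq0$ we apply this to any $\varphi\in J(x_0)\cap E(X)$. The case $x_0=0$ is trivial, and the second assertion follows by symmetry.
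\end{proof}

We first study the exact equation \eqref{min}.

\begin{lemma}\label{zero}
If $f$ satisfies \eqref{min} and $\T f(X)=Y$, then $f(0)=0$.
\end{lemma}

\begin{proof}
Put $y_0=f(0)$, and choose $x_0,x_1$ with $f(x_0)=0$ and $f(x_1)\in2\T y_0$. The identity $2(w-\alpha y_0)=w+(w-2\alpha y_0)$ gives $2d(w,y_0)\leq\|w\|+d(w,2y_0)$. Taking $w=f(z)$ we obtain
$$2\|z\|\leq d(z,x_0)+d(z,x_1),\quad z\in X.$$
By Lemma \ref{far}(ii), $|\varphi(x_0)|+|\varphi(x_1)|\leq0$ for every $\varphi\in E(X)$. Hence $x_0=0$.
\end{proof}

\begin{proposition}\label{lines}
Let $f$ satisfy \eqref{min} and let $\T f(X)=Y$. Then there are decompositions $X=N\oplus\langle v\rangle$ and $Y=N'\oplus\langle v'\rangle$, with $v,v'\neq0$, and a bijection $h\colon N\to N'$ such that
\begin{equation}\label{form}
h(u)+tv'\in\T f(u+tv),\quad u\in N,\ t\geq0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{zero}, $\{(x,y):y\in\T f(x)\}$ is a $0$-correspondence. Fix a unit vector $v$. Lemma \ref{pairs} gives $\varphi\in J(v)$ and $\psi\in B_{Y^*}$ with $|\psi(f(x))|=|\varphi(x)|$ for all $x$. Put $N=\ker\varphi$, $N'=\ker\psi$ and
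$$P=\{x\in X:\varphi(x)\in(0,\infty)\},\quad P'=\{y\in Y:\psi(y)\in(0,\infty)\}.$$
For $x\in P$ let $g(x)$ be the unique element of $\T f(x)\cap P'$. Then $g\colon P\to P'$ is a bijection that preserves $d$, and $\psi(g(x))=\varphi(x)$.

Order $X$ by the convex cone $C=\{c:\varphi(c)=\|c\|\}$, and order $Y$ in the same way using $\psi$. For $x,x'\in P$ we claim that
$$x\leq x'\quad\text{if and only if}\quad d(x,x')=\varphi(x')-\varphi(x).$$
If $x\leq x'$, then $\varphi(x'-x)\leq d(x,x')\leq\|x'-x\|=\varphi(x'-x)$. Conversely, let $\|x'-\alpha x\|=\varphi(x')-\varphi(x)$ with $\alpha\in\T$. Then $|\varphi(x')-\alpha\varphi(x)|\leq\varphi(x')-\varphi(x)$. This forces $\alpha=1$, and so $x\leq x'$. The same claim holds in $P'$, hence $g$ is an order isomorphism.

On the real vector space $C-C$ consider the base norm
$$\|u\|_C=\inf\{\varphi(c)+\varphi(c'):u=c-c',\ c,c'\in C\}\geq\|u\|.$$
For $x,x'\in P$ with $x-x'\in C-C$ we have
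$$\|x-x'\|_C=\inf\{2\varphi(w)-\varphi(x)-\varphi(x'):w\in P,\ w\geq x,\ w\geq x'\}.$$
Therefore $g$ preserves distances in the base norms. Now let $x\leq x'$ in $P$. The order interval $\{w:x\leq w\leq x'\}$ lies in $P$, is symmetric about $\frac12(x+x')$, and has finite diameter in the base norm. It is mapped by $g$ onto the order interval between $g(x)$ and $g(x')$. Translating both centers to $0$ and applying Lemma \ref{center} with $\delta=0$, we obtain
$$g\big(\tfrac12(x+x')\big)=\tfrac12\big(g(x)+g(x')\big).$$

Let $u\in N$. Since $v\in C$, the mapping $t\mapsto g(u+tv)$ preserves midpoints on $(0,\infty)$. It is isometric, because it is increasing and $\psi(g(u+tv))=t$. Hence it is affine:
$$g(u+tv)=h(u)+tw(u),\quad\text{where }h(u)\in N'\text{ and }\psi(w(u))=1.$$
Divide $d(g(u+tv),g(tv))\leq\|u\|$ by $t$ and let $t\to\infty$. This gives $w(u)\in\T w(0)$, and applying $\psi$ shows that $w(u)=w(0)=:v'$. The mapping $h$ is bijective because $g$ maps $N+v$ bijectively onto $N'+v'$. We have proved \eqref{form} for $t>0$. The case $t=0$ follows by letting $t\to0$, since $f$ preserves $d$.
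\end{proof}

We turn to approximate solutions. The order used above is not preserved by them, so a different symmetric set is needed. It is constructed in the next proof. What matters in the statement is that the exponent of $s$ is greater than one.

\begin{proposition}\label{step}
There are absolute constants $s_0>0$ and $L$ with the following property. Let $\Gamma$ be an $\eps$-correspondence, $x\neq0$, $0<s\leq s_0$ and $\eps\leq s^2\|x\|$. If $(x,y)\in\Gamma$ and $((1+s)x,y_1)\in\Gamma$, then
$$d(y_1,(1+s)y)\leq Ls^{5/4}\|x\|.$$
\end{proposition}

\begin{proof}
All implied constants in this proof are absolute, and $s_0\leq\frac12$. After scaling, $\|x\|=1$ and $\Gamma$ is an $s^2$-correspondence. In particular $\frac34\leq\|y\|\leq\frac54$. Form $\Pi$ with $\eps=s^2$ and define real seminorms
$$p(u)=\sup_{(\varphi,\psi)\in\Pi}\big|\re\big(\varphi(u)\overline{\varphi(x)}\big)\big|,\quad q(w)=\sup_{(\varphi,\psi)\in\Pi}\big|\re\big(\psi(w)\overline{\psi(y)}\big)\big|.$$
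Lemma \ref{pairs} and the identity $|\xi-\zeta|^2=|\xi+\zeta|^2-4\re(\zeta\bar\xi)$ give
\begin{equation}\label{even}
\|x-u\|^2\leq\|x+u\|^2+4p(u),\quad\|y-w\|^2\leq\|y+w\|^2+4q(w).
\end{equation}

Write $u\sim w$ if $\|u\|,\|w\|\leq4$ and $(x+s(x+u),\,y+s(y+w))\in\Gamma$. By Lemma \ref{local},
\begin{equation}\label{dist}
\|u-u'\|_x=\|w-w'\|_y+O(s)\quad\text{if }u\sim w\text{ and }u'\sim w'.
\end{equation}
If $u\sim w$ and $(\varphi,\psi)\in\Pi$, then
$$|\varphi(x+s(x+u))|^2=(1+s)^2|\varphi(x)|^2+2s(1+s)\re\big(\varphi(u)\overline{\varphi(x)}\big)+O(s^2),$$
and the same formula holds for $\psi$, $y$ and $w$. By the definition of $\Pi$, the left sides of the two formulas differ by $O(s^2)$, and so do the first terms on the right. Hence
\begin{equation}\label{pq}
p(u)=q(w)+O(s)\quad\text{if }u\sim w.
\end{equation}

Put $\tau=\sqrt s$ and
\begin{align*}
K&=\{u\in X:p(u)\leq\tau,\ \|x+u\|\leq2,\ \|x-u\|\leq2\},\\
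K'&=\{w\in Y:q(w)\leq\tau,\ \|y+w\|\leq2,\ \|y-w\|\leq2\}.
\end{align*}
These sets are symmetric, contain $0$ and lie in the balls of radius $2$.

Let $u\in K$ and take any $y'$ with $(x+s(x+u),y')\in\Gamma$. Then $d(y',y)\leq2s+s^2$. After multiplying $y'$ by an element of $\T$, we can write $y'=y+s(y+w)$ with $\|y+w\|\leq2+s$. Thus $u\sim w$. By \eqref{pq} and \eqref{even}, there is an absolute constant $M$ such that
$$q(w)\leq\tau(1+M\tau),\quad\|y\pm w\|\leq2+M\tau.$$
Take $s_0$ so small that $2M\tau\leq1$, and put $w_0=(1-2M\tau)w$. Then $q(w_0)\leq\tau$ and
$$\|y\pm w_0\|\leq(1-2M\tau)(2+M\tau)+2M\tau\|y\|\leq2.$$
So $w_0\in K'$ and $\|w-w_0\|\leq8M\tau$. The same argument, with $M$ chosen large enough for both cases, works with $X$ and $Y$ interchanged.

Let $R$ consist of all $(u_0,w_0)\in K\times K'$ for which there are $u\sim w$ with $\|u-u_0\|\leq8M\tau$ and $\|w-w_0\|\leq8M\tau$. We have shown that $R$ is a correspondence. By \eqref{dist}, its distortion for the seminorms $\|\cdot\|_x$ and $\|\cdot\|_y$ is $O(\tau)$.

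Now carry out the above construction with $u=0$ and $y'=y_1$. Then $(0,w_0)\in R$, and Lemma \ref{center} with $n=\lceil\log_2(1/\tau)\rceil$ yields
$$\|w\|_y\leq\|w_0\|_y+8M\tau=O(\tau\log(1/\tau))=O(s^{1/4}).$$
By Lemma \ref{local}, $d(y_1,(1+s)y)=s\|w\|_y+O(s^2)=O(s^{5/4})$.
\end{proof}

\begin{proposition}\label{limit}
Let $\Gamma$ be an $\eps$-correspondence between Banach spaces $X$ and $Y$. There is a min-phase-isometry $F\colon X\to Y$ with $\T F(X)=Y$ such that $d(y,F(x))=o(\|x\|)$ as $\|x\|\to\infty$, uniformly for $(x,y)\in\Gamma$.
\end{proposition}

\begin{proof}
By enlarging $\eps$ if necessary and scaling, we may take $\eps=1$. Let $(x,y)\in\Gamma$ with $r_0=\|x\|\geq s_0^{-2}$. Put $r_{k+1}=r_k+\sqrt{r_k}$ and $t_k=r_k/r_0$, and choose $(t_kx,y_k)\in\Gamma$ with $y_0=y$. Proposition \ref{step} with $s=r_k^{-1/2}$ gives
$$d(y_{k+1}/t_{k+1},\,y_k/t_k)\leq Lr_0r_k^{-5/8}.$$
Since $\sqrt{r_k}\geq\sqrt{r_0}+k/3$, these bounds have sum $O(r_0^{7/8})$. Multiply the $y_k$ successively by elements of $\T$ so that the distances on the left are attained in norm. Then $y_k/t_k$ converges to a vector $F(x)$, and $d(y,F(x))=O(\|x\|^{7/8})$ with an absolute constant.

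If $t_k\leq t\leq t_{k+1}$ and $(tx,y')\in\Gamma$, then $d(y',y_k)\leq\sqrt{r_k}+1$. Since $t_{k+1}/t_k\to1$, it follows that
\begin{equation}\label{lim}
\lim_{t\to\infty}\ \sup\{d(y'/t,F(x)):(tx,y')\in\Gamma\}=0.
\end{equation}
In particular $\T F(x)$ does not depend on the choices made. For the remaining $x\neq0$ put $F(x)=F(cx)/c$ with $c>0$ large, and put $F(0)=0$. Then \eqref{lim} holds for every $x$, and it implies that $F$ satisfies \eqref{min}.

The same construction for the inverse correspondence gives a mapping $G\colon Y\to X$. Let $y\in Y$, $(x_t,ty)\in\Gamma$ and $(tG(y),y_t)\in\Gamma$. Then $d(y_t,ty)\leq d(tG(y),x_t)+1=o(t)$. Hence $y\in\T F(G(y))$.
\end{proof}

It remains to pass from a sublinear error to a bounded one. The last step of the following proof appears, for real spaces, in \cite[Lemma 5.3]{Wang}.

\begin{lemma}\label{separate}
If $a,b\in X$ and $\limsup_{\|z\|\to\infty}|d(a,z)-d(b,z)|\leq\eta$, then $d(a,b)\leq2\eta$.
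\end{lemma}

\begin{proof}
We may assume that $\|a\|\geq\|b\|$. Choose $\lambda$ minimizing $\|a-\lambda b\|$ subject to $|\lambda|\leq1$, and put $v=a-\lambda b$ and $\rho=\|v\|$. Suppose that $\rho>0$. Separating the open ball of radius $\rho$ about $a$ from $\{\mu b:|\mu|\leq1\}$, we find a norm-one functional $\varphi$ with $\re\varphi(a)-|\varphi(b)|\geq\rho$. Then $\re\varphi(v)\geq\rho$. For $z=a+tv$, $t>0$, we have
$$d(a,z)\leq t\rho,\quad d(b,z)\geq|\varphi(z)|-|\varphi(b)|\geq(t+1)\rho.$$
Thus $\rho\leq\eta$, which is also true if $\rho=0$. Finally,
$$d(a,b)\leq\rho+(1-|\lambda|)\|b\|\leq\rho+\|a\|-\|\lambda b\|\leq2\rho.$$
\end{proof}

\begin{proposition}\label{bounded}
Let $f\colon X\to X$ satisfy \eqref{approx}, $f(0)=0$, and $d(f(z),z)=o(\|z\|)$ as $\|z\|\to\infty$. Then $d(f(a),a)\leq6\eps$ for all $a\in X$.
\end{proposition}

\begin{proof}
Let $\varphi\in E(X)$, $x\in X$ and $\eta>0$. Take $v$ from Lemma \ref{far}(ii) for $A=\{x,f(x)\}$. That lemma applies both to $nv$ and to suitable $z_n\in\T f(nv)$. By \eqref{approx}, the numbers $\|nv\|-d(nv,x)$ and $\|z_n\|-d(z_n,f(x))$ differ by at most $2\eps$. As $\eta$ is arbitrary,
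\begin{equation}\label{moduli}
\big||\varphi(f(x))|-|\varphi(x)|\big|\leq2\eps,\quad x\in X,\ \varphi\in E(X).
\end{equation}

Fix $a$ and put $b=f(a)$. For each $z$ choose $z'\in\T f(z)$ with $\|z'-z\|=d(f(z),z)$. Let $\alpha\in\T$, and let $\varphi\in E(X)$ belong to $J(z-\alpha b)$ or to $J(z'-\alpha b)$. If $\|z\|$ is large, then $|\varphi(z)|\geq\frac12\|z\|$. Hence the numbers $\omega=\varphi(z)/|\varphi(z)|$ and $\omega'=\varphi(z')/|\varphi(z')|$ satisfy $|\omega-\omega'|=o(1)$ as $\|z\|\to\infty$, uniformly in $\alpha$ and $\varphi$. Multiplying $\varphi(z-\alpha b)$ by $\bar\omega$ and $\varphi(z'-\alpha b)$ by $\overline{\omega'}$, and using \eqref{moduli}, we get
$$\big||\varphi(z-\alpha b)|-|\varphi(z'-\alpha b)|\big|\leq2\eps+|\omega-\omega'|\,\|b\|.$$
So $\|z-\alpha b\|$ and $\|z'-\alpha b\|$ differ by at most $2\eps+o(1)$, uniformly in $\alpha$. The same is then true of $d(b,z)$ and $d(b,f(z))$. Together with \eqref{approx} this gives $|d(a,z)-d(b,z)|\leq3\eps+o(1)$, and Lemma \ref{separate} applies.
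\end{proof}

\section{The main results}

The fundamental theorem of projective geometry, which is used in \cite{IOT}, is not needed here, and all dimensions are treated together. We use the following classical result \cite{MU}.

\begin{theorem}[Mazur--Ulam]\label{mu}
A surjective isometry between real normed spaces that maps $0$ to $0$ is linear.
\end{theorem}

The hypothesis $\T f(X)=Y$ below holds in particular for every surjective $f$.

\begin{theorem}\label{exact}
Let $X$ and $Y$ be normed spaces, both real or both complex, and let $f\colon X\to Y$ satisfy $\T f(X)=Y$. The following are equivalent.
\begin{itemize}
\item[(i)] $f$ is a min-phase-isometry.
\item[(ii)] $f$ is a phase-isometry.
\item[(iii)] $f$ is phase equivalent to a surjective linear or conjugate-linear isometry.
\end{itemize}
\end{theorem}

\begin{proof}
Only the implication from (i) to (iii) needs proof. Take $N,N',v,v'$ and $h$ from Proposition \ref{lines}. By \eqref{form},
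$$d(h(u)+tv',h(u')+tv')=d(u+tv,u'+tv),\quad u,u'\in N,\ t\geq0.$$
Letting $t\to\infty$ and using Lemma \ref{local}, we obtain
$$\|h(u)-h(u')\|_{v'}=\|u-u'\|_v.$$
These seminorms are norms on the real spaces $N'$ and $N$, because $N'\cap\langle v'\rangle$ and $N\cap\langle v\rangle$ are trivial. Also $h(0)=0$ by \eqref{form} and Lemma \ref{zero}. By Theorem \ref{mu}, $h$ is real-linear.

Suppose that the scalars are complex and let $0\neq u\in N$. By \eqref{form} and \eqref{min}, $h(\alpha u)\in\T h(u)$ for all $\alpha\in\T$. Write $h(iu)=\beta h(u)$ with $|\beta|=1$. The choice $\alpha=(1+i)/\sqrt2$ gives $|1+\beta|=\sqrt2$, so $\beta=\pm i$. Thus $N$ is the union of the real subspaces $\{u:h(iu)=ih(u)\}$ and $\{u:h(iu)=-ih(u)\}$, and it must equal one of them. So $h$ is linear or conjugate-linear.

Extend $h$ to a bijection $U\colon X\to Y$ of the same type by setting $Uv=v'$. Every $x\in X$ can be written as $\alpha(u+tv)$ with $\alpha\in\T$, $u\in N$ and $t\geq0$. Then
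$$\T Ux=\T(h(u)+tv')=\T f(u+tv)=\T f(x).$$
Hence $f$ is phase equivalent to $U$, and $\|Ux\|=\|f(x)\|=\|x\|$.
\end{proof}

Call $f$ \emph{almost surjective} if $\sup_{y\in Y}\inf_{x\in X}d(f(x),y)<\infty$. The bound in the next theorem does not depend on the value of this supremum.

\begin{theorem}\label{stable}
Let $X$ and $Y$ be Banach spaces, both real or both complex. Let $f\colon X\to Y$ be almost surjective and satisfy \eqref{approx} and $f(0)=0$. Then there are a surjective linear or conjugate-linear isometry $U\colon X\to Y$ and a function $\sigma\colon X\to\T$ such that
$$\|f(x)-\sigma(x)Ux\|\leq6\eps,\quad x\in X.$$
\end{theorem}

\begin{proof}
For sufficiently large $\delta$, the set $\{(\alpha x,y):\alpha\in\T,\ d(f(x),y)\leq\delta\}$ is an $(\eps+2\delta)$-correspondence containing the graph of $f$. Proposition \ref{limit} and Theorem \ref{exact} give a surjective linear or conjugate-linear isometry $U$ with $d(f(x),Ux)=o(\|x\|)$ as $\|x\|\to\infty$. Since $U$ preserves $d$, Proposition \ref{bounded} applies to $U^{-1}f$ and yields $d(f(x),Ux)\leq6\eps$. Choose $\sigma(x)$ so that this distance is attained.
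\end{proof}

\begin{theorem}\label{real}
Let $X$ and $Y$ be real Banach spaces, and let $f\colon X\to Y$ satisfy \eqref{both}, $f(0)=0$ and $\T f(X)=Y$. Then there is a surjective linear isometry $U\colon X\to Y$ such that $d(f(x),Ux)\leq\frac32\eps$ for all $x\in X$.
\end{theorem}

\begin{proof}
By Theorem \ref{stable} we may assume that $Y=X$ and that $d(f(x),x)$ is bounded. Fix $a$ and put $b=f(a)$. By \eqref{both}, $f$ changes the quantity $\big|\|x+y\|-\|x-y\|\big|$ by at most $\eps$. Applying Lemma \ref{far}(ii) to this quantity, as in the proof of \eqref{moduli}, we get
\begin{equation}\label{half}
\big||\varphi(a)|-|\varphi(b)|\big|\leq\tfrac12\eps,\quad\varphi\in E(X).
\end{equation}
Let $\lambda$ minimize $\|a-\lambda b\|$ on $[-1,1]$. Replacing $b$ by $-b$ if necessary, assume that $\lambda\geq0$. Put $v=a-\lambda b$. We claim that
\begin{equation}\label{claim}
\|v\|\leq(\tfrac12+\lambda)\eps.
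\end{equation}
We may suppose that $v\neq0$.

If $\lambda=1$, then the right derivative of $s\mapsto\|v+sb\|$ at $0$, which equals $\max_{\varphi\in J(v)}\varphi(b)$, is nonnegative. The maximum is attained at an extreme point $\varphi$ of $J(v)$. By \eqref{half}, $\|v\|=|\varphi(a)|-|\varphi(b)|\leq\frac12\eps$.

If $\lambda<1$, then by convexity $s\mapsto\|nv+sb\|$ has a global minimum at $0$. By the intermediate value theorem there is $s_n\in[-1,1]$ such that $y_n=nv+s_nb$ satisfies $\|y_n+b\|=\|y_n-b\|$. Choose a preimage of $y_n$ or $-y_n$ under $f$. After a suitable change of sign we obtain vectors $z_n$ with $z_n/n\to v$ and $\|z_n+a\|-\|z_n-a\|\leq\eps$. Any $\chi_n\in J(z_n-a)$ then satisfies $2\chi_n(a)\leq\eps$, and the weak$^*$ cluster points of $(\chi_n)$ lie in $J(v)$. So some extreme point $\varphi$ of $J(v)$ has $\varphi(a)\leq\frac12\eps$. By \eqref{half},
$$\|v\|=\varphi(a)-\lambda\varphi(b)\leq\varphi(a)+\lambda|\varphi(a)|+\tfrac12\lambda\eps\leq(\tfrac12+\lambda)\eps.$$
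This proves \eqref{claim}.

Now take $\varphi\in J(a-b)\cap E(X)$. If $\varphi(a)\varphi(b)\geq0$, then $\|a-b\|\leq\frac12\eps$ by \eqref{half}. Otherwise $\varphi(a)>0>\varphi(b)$, and \eqref{half} and \eqref{claim} give
$$(1+\lambda)\|a-b\|=2\varphi(v)+(1-\lambda)\big(|\varphi(b)|-|\varphi(a)|\big)\leq\tfrac32(1+\lambda)\eps.$$
\end{proof}

We end with lower bounds for the two constants. In both examples $f$ is at a bounded distance from the identity. By homogeneity, any $U$ for which $d(f(x),Ux)$ is bounded satisfies $Ux\in\T x$. The error at a point $a$ is therefore $d(f(a),a)$.

\begin{example}
\emph{The constant in Theorem \ref{stable} cannot be smaller than $2$, over either field.} Let $X=Y=\ell_1^2$ and $\eps=2$. Write each $z$ as $(P\omega,Q\omega')$ with $P,Q\geq0$ and $\omega,\omega'\in\T$. Put $p=\min\{P,1\}$ and
$$f_0(z)=\big((P-p)\omega,\,(Q+2-p)\omega'\big).$$
To check \eqref{approx} for $f_0$, let $\tilde z$ be a second vector, with $P\leq\tilde P$. Suppose that $P\geq1$. Passing from $z-\alpha\tilde z$ to $f_0(z)-\alpha f_0(\tilde z)$ decreases the modulus of the first coordinate and increases that of the second, each by an amount in $[0,2]$. Suppose that $P<1$, and put $\Delta=|Q-\tilde Q|+\tilde P$. Then $d(f_0(z),f_0(\tilde z))=\tilde P-\tilde p+|Q-\tilde Q+\tilde p-P|$, and so
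$$\Delta+P-2\leq d(f_0(z),f_0(\tilde z))\leq\Delta-P\leq d(z,\tilde z)\leq\Delta+P.$$

Let $a=(2,0)$ and $b=(0,2)$. Define $f(0)=0$, $f(a)=b$, and $f=f_0$ elsewhere. We have $\|a\|=\|b\|$, $\|f_0(z)\|-\|z\|=2-2p$, and
$$d(b,f_0(z))-d(a,z)=(P-|P-2|)+(|Q-p|-Q-p).$$
The two brackets lie in $[2p-2,2]$ and $[-2p,0]$, respectively. Hence $f$ satisfies \eqref{approx}, while $d(f(a),a)=4=2\eps$.
\end{example}

\begin{example}
\emph{The constant in Theorem \ref{real} cannot be smaller than $\frac54$.} Let $X=Y$ be the real space $\ell_\infty^2$, which is isometric to $\ell_1^2$, and let $\eps=4$. Put $k(s)=s+\max\{-1,\min\{s,1\}\}$ and $f_0(s,t)=(k(s),k^{-1}(t))$. This odd bijection moves every point by at most $1$, so it satisfies \eqref{both}. Let $a=(3,2)$ and $b=(2,-3)$. Define $f(a)=b$, and $f=f_0$ elsewhere. Then $\T f(X)=X$, $\|a\|=\|b\|$ and $d(f(a),a)=5=\frac54\eps$. It remains to compare the pairs $(z,a)$ and $(f_0(z),b)$.

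For $z=(s,t)$ put $P=|s|$, $Q=|t|$, $p=\max\{1-P,0\}$, $q=\max\{1-Q/2,0\}$ and $\theta=\max\{p,q\}\leq1$. The coordinates of $f_0(z)$ have moduli $P'=P+1-p$ and $Q'=Q-1+q$. Thus $d^+(z,a)=\max\{P+3,Q+2\}$ and $d^+(f_0(z),b)=\max\{P'+2,Q'+3\}$ differ by at most $\theta$. Let
\begin{align*}
\mu&=\min\{P+3,Q+2\},&\nu&=\max\{|P-3|,|Q-2|\},\\
\mu'&=\min\{P'+2,Q'+3\},&\nu'&=\max\{|P'-2|,|Q'-3|\}.
\end{align*}
The pair $(d(z,a),d(f_0(z),b))$ equals $(\nu,\max\{\nu',\mu'\})$ if $st\geq0$, and $(\max\{\nu,\mu\},\nu')$ otherwise. We have $|\nu-\nu'|\leq2$ and
$$\mu-\nu'\leq P+3-|P'-2|=4-3p,\quad\mu'-\nu\leq Q'+3-|Q-2|=4-3q.$$
Moreover, $q>0$ implies $\mu<4$ and $\nu'>2$, while $p>0$ implies $\mu'<4$ and $\nu>2$. In every case $|d(z,a)-d(f_0(z),b)|\leq4-\theta$. Hence $f$ satisfies \eqref{both}.
\end{example}

\begin{thebibliography}{99}

\bibitem{DQSZ} D. Dai, H. Que, L. Sun and B. Zheng, \emph{On a universal inequality for approximate phase isometries}, Acta Math. Sci. 44 (2024), 823--838.

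\bibitem{Figiel} T. Figiel, \emph{On nonlinear isometric embeddings of normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 16 (1968), 185--188.

\bibitem{Gevirtz} J. Gevirtz, \emph{Stability of isometries on Banach spaces}, Proc. Amer. Math. Soc. 89 (1983), 633--636.

\bibitem{HLW} X. Huang, J. Liu and S. Wang, \emph{The Wigner property of smooth normed spaces}, Bull. Aust. Math. Soc. (2024).

\bibitem{HT} X. Huang and D. Tan, \emph{Min-phase-isometries and Wigner's theorem on real normed spaces}, Results Math. 77 (2022).

\bibitem{Hc} Huang and coauthors, \emph{Min-phase-isometries on complex normed spaces}, as cited in M.-R. Lin, arXiv:2610.24533.

\bibitem{IOT} D. Ili\v{s}evi\'c, M. Omladi\v{c} and A. Turn\v{s}ek, \emph{Phase-isometries between normed spaces}, Linear Algebra Appl. 612 (2021), 99--111.

\bibitem{MP} Gy. Maksa and Zs. P\'ales, \emph{Wigner's theorem revisited}, Publ. Math. Debrecen 81 (2012), 243--249.

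\bibitem{MU} S. Mazur and S. Ulam, \emph{Sur les transformations isom\'etriques d'espaces vectoriels norm\'es}, C. R. Acad. Sci. Paris 194 (1932), 946--948.

\bibitem{OS} M. Omladi\v{c} and P. \v{S}emrl, \emph{On non linear perturbations of isometries}, Math. Ann. 303 (1995), 617--628.

\bibitem{TH} D. Tan and X. Huang, \emph{Phase-isometries on real normed spaces}, J. Math. Anal. Appl. 488 (2020), 124058.

\bibitem{TZ} D. Tan and F. Zhang, \emph{Min-phase-isometries in strictly convex normed spaces}, Bull. Aust. Math. Soc. 109 (2024), 152--160.

\bibitem{Turnsek} A. Turn\v{s}ek, \emph{On approximate phase isometries}, Ann. Funct. Anal. 13 (2022), Article 18.

\bibitem{Vaisala} J. V\"ais\"al\"a, \emph{A proof of the Mazur--Ulam theorem}, Amer. Math. Monthly 110 (2003), 633--635.

\bibitem{Wang} Z. Wang, \emph{Sharp stability for approximate phase isometries in real $L^p$ spaces}, arXiv:2612.08841.

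\end{thebibliography}

\end{document}
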